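\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{mmseconj}{MMSE Conjecture}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mmse}{\mathit{mmse}}
\newcommand{\aut}{\operatorname{aut}}
\newcommand{\He}{\operatorname{He}}

\title[Coefficients of the derivatives of entropy]{All the coefficients of the derivatives of entropy, and the MMSE conjecture for laws with finite moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derivatives of the entropy along the heat flow are governed by Ledoux's polynomials $R_n$, which are defined by a recursion. Mansanarez, Poly and Swan computed the terms of $R_n$ that contain its last variable. We give a closed formula for every coefficient of every $R_n$, together with a formula without cancellation. We reduce it to a single product for all the terms of extremal degree, and to a single sum for all the terms of the next degree.

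These polynomials have been used to prove cases of the MMSE conjecture for laws determined by their moments. We show that determinacy cannot be dropped from these results: there are two distinct symmetric laws, with finite moments of all orders and positive even cumulants, which have the same entropy at all times. This answers a question of Lara Benitez, whose recent counterexample has infinite moments.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Entropy along the heat flow and its derivatives}

Consider a real random variable $X$ and a standard Gaussian variable $N$ independent of it. Write $f_t$ for the density of $X_t=X+\sqrt{2t}\,N$, and set
\[
H(X,t)=-\int_\R f_t\log f_t\dd x,\qquad
\mmse(X,s)=\E\big[(X-\E[X\mid \sqrt s\,X+N])^2\big].
\]
For $X$ of finite variance, each of these functions determines the other \cite{GSV}. Their derivatives are described by one sequence of polynomials.

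\begin{theorem}[Ledoux \cite{Led}]\label{ledoux}
There are polynomials $\tilde R_n=T_n^2+R_n$, $n\ge2$, with $R_n\in\Z[T_2,\dots,T_{n-1}]$, such that, whenever $X$ has moments of all orders,
\[
\partial_t^nH(X,t)=(-2)^{n-1}\E\big[\tilde R_n(V_2,\dots,V_n)\big],\quad
\mmse^{(n-1)}(X,0)=-\tilde R_n(K_2,\dots,K_n).
\]
Here $V_k=(\log f_t)^{(k)}(X_t)$, and $K_k$ is the $k$th cumulant of $X$.
\end{theorem}

The $R_n$ are given by a recursion, recalled in Section \ref{combi}. Sorting monomials by their largest variable, write
\[
R_{n+1}=\sum_{k=0}^{n-2}a_{n,k}T_{n-k},\qquad a_{n,k}\in\Z[T_2,\dots,T_{n-k}].
\]
The main theorem of Mansanarez, Poly and Swan \cite[Theorem 1.2]{MPS} computes $a_{n,0}$ and states that $a_{n,k}$ has degree $k+2$. They considered a formula for the whole of $R_n$ unlikely. Mansanarez \cite{Man} later proved that the monomials of $\tilde R_n$ correspond to the degree sequences of non-separable graphs, without computing their coefficients. Nguyen \cite{Ngu} used the replica method to expand the derivatives in moments, in place of cumulants.

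The study of $R_n$ was motivated by a question of Guo, Wu, Shamai and Verd\'u \cite{GWSV}.

\begin{mmseconj}
If $H(X,\cdot)=H(Y,\cdot)$, then $Y$ has the law of $a+X$ or of $a-X$ for some $a\in\R$.
\end{mmseconj}

Lara Benitez \cite{LB} disproved it with laws whose high moments are infinite. He asked whether it holds for laws with moments of all orders, which is the setting of Theorem \ref{ledoux}. Theorem \ref{counter} below shows that it does not.

\subsection{Results on the derivatives of the entropy}

Let $I_n$ be the set of integer tuples $\alpha=(\alpha_1,\dots,\alpha_r)$ with $n-1\ge\alpha_1\ge\dots\ge\alpha_r\ge2$ and sum $2n$; necessarily $r\geq3$. Then
\[
R_n=\sum_{\alpha\in I_n}c_\alpha T_{\alpha_1}\cdots T_{\alpha_r}.
\]
Let $\aut(\alpha)$ be the product of the factorials of the multiplicities of the entries of $\alpha$, and let $\alpha_B=\sum_{i\in B}\alpha_i$. The Hermite polynomials are defined by $e^{xy-x^2/2}=\sum_k\He_k(y)x^k/k!$.

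A \emph{graph} $G$ has no loops but may have multiple edges. It is given by the numbers $m_{ij}$ of edges between its vertices, and we put $G!=\prod_{i<j}m_{ij}!$. Its degrees are $d_i(G)$ and its chromatic polynomial is $P_G$. If $G$ has $r$ vertices, none of them isolated, then $\beta(G)=(-1)^rP_G'(1)$ is Crapo's invariant. It is a positive integer when $G$ is non-separable, that is, connected and without cut vertex, and it is zero otherwise \cite{Cra}.

\begin{theorem}\label{main}
For every $n\ge3$ and every $\alpha\in I_n$,
\begin{align}
c_\alpha&=\frac{2\,n!}{\aut(\alpha)\,\alpha_1!\cdots\alpha_r!}\sum_{\pi}(-1)^{|\pi|}(|\pi|-2)!\;\E\prod_{B\in\pi}\He_{\alpha_B}(N)\label{hermite}\\
&=(-1)^r\frac{2\,n!}{\aut(\alpha)}\sum_G\frac{\beta(G)}{G!}.\label{beta}
\end{align}
The first sum is over the partitions $\pi$ of $\{1,\dots,r\}$ into $|\pi|\ge2$ blocks. The second is over the graphs on $\{1,\dots,r\}$ with $d_i(G)=\alpha_i$ for all $i$.
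\end{theorem}

To evaluate these sums we use the \emph{defect}
\[
g=n+2-r-\alpha_1 .
\]
The monomials of defect $g$ make up the homogeneous parts of degree $k+2-g$ of the polynomials $a_{n-1,k}$. The terms computed in \cite[Theorem 1.2]{MPS} are those with $g=0$ and $r=3$.

\begin{theorem}\label{explicit}
Let $\alpha\in I_n$ have length $r$ and defect $g$, and put $b_i=\alpha_i-1$.
\begin{enumerate}
\item[(a)] If $g<0$, then $c_\alpha=0$. If $g=0$, then
\[
c_\alpha=(-1)^r\frac{2\,n!\,(n-1)!}{\aut(\alpha)\,\alpha_1!\,b_2!\cdots b_r!}.
\]
\item[(b)] If $g=1$ and $\alpha_r\ge3$, then, with $e_l$ the elementary symmetric polynomials,
\[
c_\alpha=\frac{(-1)^r\,n!}{\aut(\alpha)\,\alpha_1!\,b_2!\cdots b_r!}\sum_{l=2}^{r-1}(l-2)!\,(n-l)!\,e_l(b_2,\dots,b_r).
\]
\item[(c)] If $g\ge0$ and $\alpha_r\ge g+2$, then
\[
c_\alpha=\frac{2\,n!}{\aut(\alpha)\,\alpha_2!\cdots\alpha_r!}\sum_F\frac{P_F'(0)}{F!}\prod_{i=2}^r\alpha_i(\alpha_i-1)\cdots(\alpha_i-d_i(F)+1),
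\]
where $F$ runs over the connected graphs on $\{2,\dots,r\}$ with $r-2+g$ edges. The sum is thus a polynomial in $\alpha_2,\dots,\alpha_r$ which depends only on $g$ and $r$.
\item[(d)] If $r=3$, then
\[
c_\alpha=-\frac{2\,n!}{\aut(\alpha)\,(n-\alpha_1)!\,(n-\alpha_2)!\,(n-\alpha_3)!}.
\]
\item[(e)] For all $n\ge2$, one has $\partial\tilde R_{n+1}/\partial T_2=-n(n+1)\tilde R_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (e) removes the entries equal to $2$ without changing the defect. Hence (a), (b) and (e) give the two highest homogeneous parts of $a_{n,k}$ for all $n$ and $k$. With (d), they give $a_{n,0}$, $a_{n,1}$ and $a_{n,2}$ entirely. Formula \eqref{beta} also contains the result of \cite{Man}.
\end{remark}

\begin{remark}\label{an}
For $n\geq 3$, the case $k=0$ reads
\[
a_{n,0}=-n(n+1)T_2T_n+a_n,\qquad a_n=-(n+1)\sum_{j=2}^{n-2}\binom njT_{j+1}T_{n+1-j}.
\]
The coefficient of $T_{m+1}T_{m+2}$ in $a_{2m+1}$ is therefore $-2(m+1)\binom{2m+2}{m+1}$. The arXiv version of \cite{MPS} prints this value with $m$ in place of $m+1$.
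\end{remark}

\begin{example}
For $T_3^4$ in $R_6$, formula \eqref{hermite} gives
\[
\frac{2\cdot6!}{4!\cdot6^4}\,(2\cdot3348-6\cdot720+3\cdot720)=210 .
\]
For $T_6T_3^4$ and $T_5T_4T_3^3$ in $R_9$, parts (a) and (b) give
\[
-\frac{2\cdot9!\cdot8!}{4!\cdot6!\cdot16}=-105840,\qquad
-\frac{9!\,(30\cdot7!+44\cdot6!+48\cdot5!)}{3!\cdot5!\cdot48}=-1980720 .
\]
All three agree with the expansions listed in \cite{MPS}.
\end{example}

\subsection{Outline of the proofs of Theorems \ref{main} and \ref{explicit}}

The argument has three stages.
\begin{itemize}
\item We read a monomial as the degree sequence of a graph. The recursion for $R_n$ then becomes the deletion--contraction identity for $P_G'(1)$, which proves \eqref{beta}.
\item Sorting colourings by their colour classes turns \eqref{beta} into \eqref{hermite}.
\item Removing the vertex of degree $\alpha_1$ leaves a connected graph with $g$ independent cycles. For $g\le1$, Cayley's formula sums over these graphs.
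\end{itemize}
The weights $(|\pi|-2)!$ already occur in the moment expansion of \cite{Ngu}, which is also indexed by graphs. Graph colourings were used to expand an entropy in cumulants, for lattice systems, in \cite[Appendix B]{DLS}.

\subsection{Organisation of the paper}

Section \ref{mmse} constructs the counterexample to the MMSE conjecture. Section \ref{combi}, which can be read independently, proves Theorems \ref{main} and \ref{explicit}. The appendix proves the four lemmas used in Section \ref{mmse}.

\section{The MMSE conjecture}\label{mmse}

\subsection{Earlier results and a new counterexample}

Ledoux \cite{Led} proved the conjecture among moment-determined laws with non-negative cumulants. In \cite{MPS}, $X$ is symmetric and moment-determined. Its law is shown to be characterised among symmetric laws with all moments if
\begin{equation}\tag{$\star$}\label{star}
a_{2m}(K_2,\dots,K_{2m-1})\ne0\qquad\text{for all }m\ge3,
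\end{equation}
and among centred laws with all moments if its even cumulants are positive. More recent positive results, including those of Koide and Badalov for finite supports and of Koide for symmetric sub-Gaussian laws, are surveyed in \cite[Section 1.5]{LB}.

The derivatives of $\mmse$ at zero see only the moments. One could hope that the whole function sees enough to make moment determinacy unnecessary. This is not the case.

\begin{theorem}\label{counter}
There exist symmetric random variables $X$ and $Y$ with different laws such that:
\begin{enumerate}
\item all their moments are finite, and $\E X^n=\E Y^n$ for every $n$;
\item all their cumulants of even order are positive;
\item $H(X,t)=H(Y,t)$ for all $t>0$, and hence $\mmse(X,\cdot)=\mmse(Y,\cdot)$.
\end{enumerate}
\end{theorem}

Two different symmetric laws are never related by a translation or a reflection. By Remark \ref{an}, these laws also satisfy \eqref{star}. Thus each of the three results just quoted from \cite{Led,MPS} fails without determinacy. We do not settle the conjecture for general moment-determined laws.

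The plan of the construction is that of Lara Benitez \cite{LB}. One repeatedly cancels the discrepancy between two measures by adding light, distant groups of atoms with matching moments, and very light atoms supply the high frequencies in $\log s$. In \cite{LB} the number of matched moments is fixed, and only finitely many moments stay finite. We make this number tend to infinity while keeping the rate of the iteration independent of it. The new tools for this are Lemmas \ref{wave} and \ref{halo}.

\subsection{Background on mutual information}\label{tools}

Let $\varphi$ and $\Phi$ be the standard Gaussian density and distribution function, extended to entire functions, and let $\ell(u)=u\log u$. For a positive measure $\mu$ of finite mass $|\mu|$ and finite second moment, put
\[
f_\mu(s,y)=\int\varphi(y-\sqrt s\,x)\,\mu(\mathrm dx),\qquad
\I_\mu(s)=\int_\R\big[\ell(f_\mu(0,y))-\ell(f_\mu(s,y))\big]\dd y .
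\]
If $\mu$ is the law of $X$, this is the mutual information between $X$ and $\sqrt sX+N$, and
\begin{equation}\label{HI}
H(X,t)=\I_\mu(1/2t)+\tfrac12\log(4\pi et).
\end{equation}
The function $\I_\mu$ is unchanged when $\mu$ is translated or reflected, and $\I_{c\mu}=c\,\I_\mu$. We use the standard bounds $0\le\I_\mu(s)\le\frac s2\int x^2\dd\mu$, and $\I_\mu\le\log m$ for a probability with $m$ atoms. Since $\ell$ is $\frac12$-H\"older on $[0,1]$,
\begin{equation}\label{holder}
|\I_\mu(s)-\I_\nu(s)|\le C\int_\R|f_\mu(s,y)-f_\nu(s,y)|^{1/2}\dd y\qquad\text{if }|\mu|=|\nu|\le1 .
\end{equation}
For finitely supported measures the right-hand side is at most $C\sum_x|\mu\{x\}-\nu\{x\}|^{1/2}$.

Until Subsection \ref{end}, all measures on $\R$ have finite support. For an integer $p\ge1$, two measures are \emph{$p$-matched} if their moments of orders $0,\dots,16p-1$ agree. The first lemma is a simplified form of \cite[Lemma 2.2]{LB}.

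\begin{lemma}\label{sector}
Let $\kappa\ge1$. If $|\mu|\le1$ and every atom of $\mu$ has mass at least $e^{-\kappa}$, then $\I_\mu$ extends holomorphically to the sector $|\arg s|\le1/(3\kappa)$, where $|\I_\mu|\le C\kappa$.
\end{lemma}

The second says that the contributions of distant matched pairs add up.

\begin{lemma}\label{glue}
Let $(\mu_i,\nu_i)_{1\le i\le m}$ be $p$-matched pairs supported in $[-d,d]$, with $\sum|\mu_i|\le1$. Let $\Lambda\ge d$, and let $x_1,\dots,x_m$ be at mutual distance at least $3\Lambda$. Let $\mu$ and $\nu$ be the sums of the translates by $x_i$ of the $\mu_i$ and of the $\nu_i$. Then
\begin{enumerate}
\item[(a)] $|\I_\mu(s)-\I_\nu(s)|\le C_p\,m\,(d^2s)^{4p}$ when $d^2s\le1$;
\item[(b)] $\big|\I_\mu-\I_\nu-\sum_i(\I_{\mu_i}-\I_{\nu_i})\big|\le C_p\,m\,(d/\Lambda)^{4p}$ on $(0,\infty)$.
\end{enumerate}
\end{lemma}

The third produces oscillating exponentials. Let $\mathcal B$ be the set of probabilities on $\{-1,0,1\}$.

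\begin{lemma}\label{wave}
Let $\xi$ be real with $|\xi|$ large, and let $a=\frac13-i\xi$. There is a complex measure $\mathfrak m$ on $\mathcal B$, of total variation $\|\mathfrak m\|\le e^{200|\xi|}$, carried by laws whose non-zero weights are at least $\frac13e^{-200|\xi|}$, such that
\[
W(s):=\int\I_B(s)\,\mathfrak m(\mathrm dB)=1-e^{-as}+E(s),
\]
where $|E^{(k)}(s)|\le C_k\,e^{-9|\xi|-s/5}$ for all $k\ge1$ and $s\ge0$.
\end{lemma}

The laws in $\mathcal B$ are not matched with each other, so we compensate their moments with distant atoms. Fix $p$. Let $\mathcal N=\{\pm1,\dots,\pm16p\}$, and let $(L_k)_{k\in\mathcal N}$ be the Lagrange polynomials of $\mathcal N$. For $\Lambda>0$, let $U_\Lambda$ be the uniform probability on $\Lambda\mathcal N$. For a signed measure $\gamma$, put
\[
Q_\Lambda\gamma=\sum_{k\in\mathcal N}\Big(\int L_k(x/\Lambda)\,\gamma(\mathrm dx)\Big)\delta_{k\Lambda}.
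\]
It has the same moments as $\gamma$ of orders $0,\dots,32p-1$. For $B\in\mathcal B$, let $B^d$ be the image of $B$ under multiplication by $d$, and set
\[
\lambda_{B,d}=\tfrac12\big(B^d+U_\Lambda+Q_\Lambda(\delta_0-B^d)\big),\qquad\lambda_0=\tfrac12(\delta_0+U_\Lambda).
\]
Choose $\theta_p\in(0,\frac12]$ so small that the weights of $\lambda_{B,d}$ on $\Lambda\mathcal N$ are at least $1/(128p)$ whenever $|d|\le\theta_p\Lambda$. Then $\lambda_{B,d}$ and $\lambda_0$ are $p$-matched probabilities. The last lemma says that the effect of the added atoms is almost a polynomial in $d^2$.

\begin{lemma}\label{halo}
Uniformly in $\Lambda>0$, $B\in\mathcal B$, $s>0$ and $|d|\le\theta_p\Lambda$,
\[
2\big(\I_{\lambda_{B,d}}-\I_{\lambda_0}\big)(s)=\I_B(d^2s)+\sum_{l=1}^{p-1}\zeta_l\,(d/\Lambda)^{2l}+O_p\big((d/\Lambda)^{2p}\big),
\]
where $\zeta_l=\zeta_l(B,\Lambda^2s)$ does not depend on $d$ and $|\zeta_l|\le C_p$.
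\end{lemma}

\subsection{The correction step}

Fix $\Theta=10^6$ and $J=3600\,\Theta$. It is essential that these constants do not depend on $p$.

\begin{definition}
Put $D=e^{20\Theta\kappa/p}$. A $p$-matched pair $(\mu,\nu)$ of symmetric positive measures is \emph{$(p,\kappa)$-good} if both have mass at most $1-2e^{-\kappa}$, atoms of mass at least $e^{-\kappa}$ and support in $[-D,D]$, and if
\[
|\I_\mu(s)-\I_\nu(s)|\le e^{-\Theta\kappa}\qquad\text{whenever }\log s\le\kappa^{-1/4}.
\]
\end{definition}

\begin{proposition}\label{step}
For every $p$ there is a number $\bar\kappa(p)$ with the following property. Let $\kappa\ge\bar\kappa(p)$ and $\kappa'=300J\kappa$. For every $(p,\kappa)$-good pair $(\mu,\nu)$ there is a $(2p,\kappa')$-good pair $(\mu',\nu')$ such that $\mu'-\mu$ and $\nu'-\nu$ are positive measures of mass at most $e^{-\kappa}$ carried by $\{|x|>D\}$, and $\int|x|^p\dd\mu'\ge e^\kappa$.
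\end{proposition}

\begin{proof}
Throughout, $\kappa$ is large in terms of $p$. We write $A\lesssim A'$ if $|A|\le C\kappa^CA'$, with $C$ depending only on $p$. Put
\[
\varepsilon=e^{-2\Theta\kappa'}=e^{-J^2\kappa/6},\qquad M=\varepsilon^{-1/p}.
\]
We use the Mellin transform $\widehat G(z)=\int_0^\infty G(s)s^{-z-1}\dd s$, where $z=\sigma+i\omega$ and $\kappa^{-2}\le\sigma\le p$.

\medskip
\underline{Step 1}: the transform of the discrepancy. Let
\[
F(s)=\big(\I_\mu(s)-\I_\nu(s)\big)\,\Phi\big(\tfrac34\kappa^{3/4}-\kappa\log s\big).
\]
By Lemma \ref{sector}, $F$ is holomorphic and $|F|\le C\kappa$ for $|\arg s|\le1/(3\kappa)$. The second factor is within $e^{-\kappa^{3/2}/32}$ of $1$ when $\log s\le\frac12\kappa^{-1/4}$, and within the same distance of $0$ when $\log s\ge\kappa^{-1/4}$. Hence
\begin{equation}\label{cutoff}
\I_\mu(s)-\I_\nu(s)-F(s)\lesssim\varepsilon\qquad\text{for }\log s\le(\kappa')^{-1/4},
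\end{equation}
and $|F|\le e^{-\Theta\kappa}$ on $(0,\infty)$. By Lemma \ref{glue}(a), we also have $|F(s)|\le C_p(D^2s)^{4p}$ on $(0,\infty)$. Therefore $|F(s)|\le C_pe^{-\Theta\kappa/4}(D^2s)^{q}$ on $(0,\infty)$, both for $q=0$ and for $q=3p$.

Write $s=e^{x+iy}$. By the Phragm\'en--Lindel\"of principle in each of the two strips $0\le\pm y\le1/(3\kappa)$, the function $\log|F|$ lies below the harmonic function
\[
\log(C_p\kappa)+(1-3\kappa|y|)\big(-\Theta\kappa/4+q(x+2\log D)\big).
\]
So $F(s)\lesssim e^{-\Theta\kappa/8}\min\{1,(D^2|s|)^{3p/2}\}$ for $|\arg s|\le1/(6\kappa)$. Rotating the ray of integration gives
\begin{equation}\label{Fhat}
\widehat F(z)\lesssim e^{-\Theta\kappa/8}\,D^{2\sigma}\,e^{-|\omega|/(6\kappa)}.
\end{equation}

\underline{Step 2}: approximation by dilated three-point laws. For integers $1\le|j|\le J$, let $a_j,\mathfrak m_j,W_j,E_j$ be given by Lemma \ref{wave} with $\xi=j\kappa$. For $\sigma<1$, integration by parts gives
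\[
\widehat W_j(z)=\frac{\Gamma(1-z)\,a_j^z}{z}\big(1+h_j(z)\big),\quad
h_j(z)=\frac{(-1)^pa_j^{-z}}{\Gamma(p+1-z)}\int_0^\infty E_j^{(p+1)}(s)s^{p-z}\dd s .
\]
The function $h_j$ is holomorphic in the whole strip $\kappa^{-2}\le\sigma\le p$. By Stirling's formula it satisfies there
\[
|h_j(z)|\le C_p\,e^{-9|j|\kappa}\,e^{\pi|\omega|/2}|a_j^{-z}|.
\]

We use $W_j$ on the band $\Omega_j=\operatorname{sgn}(j)\,[(|j|-1)^2\kappa^2,\,j^2\kappa^2]$. Let $r_j$ be the distance from $\omega$ to $\Omega_j$, and put
\[
\chi_j(z)=\int_{\Omega_j}\varphi(u+iz)\dd u,\qquad\chi=\sum_j\chi_j,\qquad h=\sum_j\chi_jh_j .
\]
Then $|\chi_j|\le C_pe^{-r_j^2/2}$. The quantity $e^{\pi|\omega|/2}|a_j^{-z}|$ is at most $e^{|\omega|/(3|j|\kappa)}$ if $\omega$ has the sign of $j$, and at most $e^{\pi|\omega|}\le e^{\pi r_j}$ otherwise. Thus
\begin{equation}\label{band}
|\chi_j(z)\,a_j^{-z}|\,e^{\pi|\omega|/2}\le C_p\,e^{|j|\kappa-r_j^2/4},
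\end{equation}
and in particular $|h|\le\frac12$ in the strip. For $\rho>0$, define
\[
G_j(z)=\frac{z\,\chi_j(z)\,a_j^{-z}\,\widehat F(z)}{\Gamma(1-z)\,(1+h(z))},\qquad
w_j(\rho)=\frac1{2\pi}\int_\R G_j(\sigma+i\omega)\,\rho^{-\sigma-i\omega}\dd\omega .
\]
The integral does not depend on $\sigma$. By \eqref{Fhat}, \eqref{band} and Stirling's formula,
\[
\|\mathfrak m_j\|\,w_j(\rho)\lesssim\exp\Big(\kappa\Big[-\frac\Theta8+201|j|-\frac{(|j|-1)^2}6\Big]\Big)\,(D^2/\rho)^\sigma .
\]
Since $201|j|-(|j|-1)^2/6<61000$ for every $j$, we get
\begin{equation}\label{weights}
\|\mathfrak m_j\|\,|w_j(\rho)|\le e^{-3\kappa}(D^2/\rho)^\sigma\qquad\text{for all }\sigma\in[\kappa^{-2},p].
\end{equation}
By Mellin inversion, $\int_0^\infty w_j(\rho)\rho^{z-1}\dd\rho=G_j(z)$ inside the strip. As $1/\Gamma(1-z)$ vanishes at the positive integers,
\begin{equation}\label{vanish}
\int_0^\infty w_j(\rho)\,\rho^{l}\,\frac{\mathrm d\rho}\rho=0\qquad(1\le l\le p-1).
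\end{equation}

On the line $\sigma=\frac12$, the left-hand side of \eqref{approx} below has transform
\[
\widehat F-\sum_jG_j\widehat W_j=\widehat F\,\frac{1-\chi}{1+h},\qquad\text{where}\quad 1-\chi(z)=\int_{|u|>J^2\kappa^2}\varphi(u+iz)\dd u .
\]
We invert this transform, move the line to $\sigma=\kappa^{-2}$, and use \eqref{Fhat}. This gives
\begin{equation}\label{approx}
F(s)-\sum_j\int_0^\infty w_j(\rho)\,W_j(\rho s)\,\frac{\mathrm d\rho}\rho\lesssim e^{-J^2\kappa/6}=\varepsilon\qquad(0<s\le e).
\end{equation}

\underline{Step 3}: passage to finitely many matched laws. Let $\Lambda=DM$, $\rho_+=(\theta_p\Lambda)^2$ and $\rho_-=e^{-\kappa^2}$. By \eqref{weights} with $\sigma=p-\frac12$, for $0\le l\le p-1$,
\[
\|\mathfrak m_j\|\Big(\int_{\rho_+}^\infty|w_j|\Big(\frac\rho{\Lambda^2}\Big)^l\frac{\mathrm d\rho}\rho+\int_0^{\rho_+}|w_j|\Big(\frac\rho{\Lambda^2}\Big)^p\frac{\mathrm d\rho}\rho\Big)\lesssim M^{1-2p}\le\varepsilon .
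\]
Since $\I_B\le\log3$, the case $l=0$ lets us discard $\rho>\rho_+$ in \eqref{approx}. By Lemma \ref{halo} and \eqref{vanish}, the other bounds let us replace $\I_B(\rho s)$ by $2\Delta_{B,\rho}(s)$, where
\[
\Delta_{B,\rho}=\I_{\lambda_{B,\sqrt\rho}}-\I_{\lambda_0}.
\]
Lemma \ref{halo} also gives $|\Delta_{B,\rho}(s)|\le C_p\rho$ for $s\le e$. So \eqref{weights} with $\sigma=\kappa^{-2}$ lets us discard $\rho<\rho_-$. Each of these changes costs $\lesssim\varepsilon$. Taking real parts, we obtain on $(0,e]$
\[
F-\int\Delta_{B,\rho}\dd\Pi\lesssim\varepsilon,\qquad
\Pi=2\operatorname{Re}\sum_j\mathfrak m_j(\mathrm dB)\,w_j(\rho)\mathbf 1_{[\rho_-,\rho_+]}(\rho)\frac{\mathrm d\rho}\rho .
\]
Moreover $\|\Pi\|\lesssim e^{-3\kappa}$, again by \eqref{weights} with $\sigma=\kappa^{-2}$.

The laws involved have atoms of mass at least $\frac16e^{-200J\kappa}$. By Lemma \ref{sector}, each function $x\mapsto\Delta_{B,\rho}(e^x)$ is holomorphic and $\lesssim1$ for $|\operatorname{Im}x|\le1/(3\kappa')$. Cover $[-\kappa^2,1]$ by $O(\kappa^4)$ intervals of length $\kappa^{-2}$. On each interval, this function differs by $\lesssim2^{-\kappa^2}$ from its Taylor polynomial of degree $\lceil\kappa^2\rceil$ at the midpoint. For $x\le-\kappa^2$ it is $\lesssim\Lambda^2e^{-\kappa^2}$.

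By Carath\'eodory's theorem, $\Pi$ can be replaced by a signed measure with $O(\kappa^6)$ atoms and no larger total variation, which gives the same integral to all these Taylor coefficients. We thus find $m\lesssim1$ laws $\lambda_i$ among the $\lambda_{B,\sqrt\rho}$ above, and real numbers $c_i$, such that
\begin{equation}\label{finite}
F-\sum_{i=1}^mc_i(\I_{\lambda_i}-\I_{\lambda_0})\lesssim\varepsilon\ \text{ on }(0,e],\qquad\sum_i|c_i|\le\eta:=e^{-2\kappa}.
\end{equation}

\underline{Step 4}: assembling the new measures. Consider the $2m$ pairs
\[
\tfrac12(\eta+c_i^-)\,(\lambda_i,\lambda_0)\quad\text{and}\quad\tfrac12(\eta+c_i^+)\,(\lambda_0,\lambda_i),\qquad1\le i\le m,
\]
where $c_i^\pm$ are the positive and negative parts of $c_i$. Like $(\mu,\nu)$, they are $p$-matched and supported in $[-d,d]$, where $d=16p\Lambda$. Place them at the points $3kdM$, $1\le k\le2m$, place their mirror images at the opposite points, and keep $(\mu,\nu)$ at the origin.

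The resulting pair $(\bar\mu,\bar\nu)$ is symmetric and $p$-matched. It is supported in some $[-\bar D,\bar D]$ with $D\le\bar D\lesssim DM^2$. By Lemma \ref{glue}(b), \eqref{cutoff} and \eqref{finite},
\[
\I_{\bar\mu}(s)-\I_{\bar\nu}(s)\lesssim\varepsilon\qquad\text{for }\log s\le(\kappa')^{-1/4}.
\]

Finally, with $\Lambda'=3\bar DM$, set
\[
\mu'=\bar\mu+\eta U_{\Lambda'},\qquad\nu'=\bar\nu+\eta U_{\Lambda'}+Q_{\Lambda'}(\bar\mu-\bar\nu).
\]
These measures are symmetric and $2p$-matched. Since $(\bar\mu,\bar\nu)$ is $p$-matched, the weights of the last term are $O_p(M^{-16p})=O_p(\varepsilon^{16})$, which is negligible compared with $\eta$. Adding $\eta U_{\Lambda'}$ to both measures changes the discrepancy by $\lesssim\varepsilon$, by Lemma \ref{glue}(b). So does adding the last term, by \eqref{holder}. The new discrepancy is therefore at most $e^{-\Theta\kappa'}$ in the required range.

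The added mass is $\lesssim\eta$, hence at most $e^{-\kappa}$, and it lies outside $[-D,D]$. All atoms have mass at least $\frac1{12}\eta\,e^{-200J\kappa}\ge e^{-\kappa'}$. The supports have radius $\lesssim DM^3\le e^{7\Theta\kappa'/p}$, hence at most $e^{10\Theta\kappa'/p}$. So $(\mu',\nu')$ is $(2p,\kappa')$-good. Lastly, $\int|x|^p\dd\mu'\ge\eta M^p\ge e^\kappa$.
\end{proof}

\subsection{Proof of Theorem \ref{counter}}\label{end}

Take $p_0=1$, $\kappa_0\ge\max\{\bar\kappa(1),5\}$, and
\[
\mu_0=\frac1{40}\sum_{j=-8}^8\delta_j,\qquad\nu_0=\mu_0+c\sum_{j=-8}^8(-1)^j\binom{16}{8+j}\delta_j .
\]
This pair is $1$-matched. By \eqref{holder}, it is $(1,\kappa_0)$-good for small $c>0$.

Let $\kappa_k=(300J)^k\kappa_0$. A $(2p,\kappa)$-good pair is also $(p,\kappa)$-good. So Proposition \ref{step} yields $(p_k,\kappa_k)$-good pairs $(\mu_k,\nu_k)$, where we may always take $p_{k+1}=p_k$, and may take $p_{k+1}=2p_k$ once $\kappa_{k+1}\ge\bar\kappa(2p_k)$. We stay at each value $p=1,2,4,\dots$ for a finite but sufficiently long time, so that $p_k\to\infty$. Let $\mu_\infty$ and $\nu_\infty$ be the increasing limits. They have the same mass. Let $X_0$ and $Y_0$ have the corresponding normalised laws.

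These laws are symmetric, and they give different masses to $0$. Step $k$ adds at most
\[
\exp\big(-\kappa_k+3000\,\Theta J\,n\,\kappa_k/p_k\big)
\]
to the $n$th absolute moment of either measure. This is summable in $k$ because $p_k\to\infty$. Hence all moments of $X_0$ and $Y_0$ are finite. They agree, because those of $\mu_k$ and $\nu_k$ agree for large $k$.

Next, $|\ell(f_{\mu_k})|\le Cf_{\mu_\infty}^{1/2}$, which is integrable in $y$ since $\int(1+y^2)f_{\mu_\infty}\dd y<\infty$. The same holds for $\nu_k$. By dominated convergence, $\I_{\mu_\infty}=\I_{\nu_\infty}$ on $(0,1]$. By \eqref{HI}, $H(X_0,t)=H(Y_0,t)$ for all $t\ge\frac12$.

We now make the even cumulants positive. Suppose that $p_k=p$ for $k_1\le k\le k_2$, and let $D=e^{20\Theta\kappa_{k_1}/p}$. Whatever the later choices, $\mathbb P(|X_0|>D)\le5e^{-\kappa_{k_1}}$ and $\E|X_0|^p\ge e^{\kappa_{k_2}}$. For $p<n\le2p$ and $1\le j<n$, H\"older's inequality gives
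\[
\frac{\|X_0\|_j}{\|X_0\|_n}\le De^{-\kappa_{k_2}/p}+\big(5e^{-\kappa_{k_1}}\big)^{1/j-1/n}.
\]
This is as small as we wish if first $k_1$ and then $k_2$ are taken large. Now $K_n(X_0)-\E X_0^n$ is a fixed polynomial in the moments of lower order, homogeneous of weight $n$. Staying long enough at the value $p$ therefore ensures $K_n(X_0)>0$ for all even $n\in(p,2p]$. These ranges cover all even $n$.

Finally, let $X=X_0+N'$ and $Y=Y_0+N'$, with $N'$ an independent standard Gaussian variable. Their laws are symmetric, are still different, and satisfy (1) and (2). Since $H(X,t)=H(X_0,t+\frac12)$, and likewise for $Y$, they satisfy (3). \qed

\section{Solving the recursion for $R_n$}\label{combi}

Define two linear operators on polynomials by
\begin{align*}
\mathsf L(T_{d_1}\cdots T_{d_r})&=\sum_{i<j}T_{d_i+1}T_{d_j+1}\prod_{k\ne i,j}T_{d_k},\\
\mathsf H(T_{d_1}\cdots T_{d_r})&=-\frac12\sum_{i=1}^r\sum_{l=1}^{d_i-1}\binom{d_i}lT_{l+1}T_{d_i-l+1}\prod_{k\ne i}T_{d_k}.
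\end{align*}
Ledoux's recursion \cite[Proposition 9]{Led}, in the form given in \cite[Section 3]{MPS} and \cite{Man}, is $R_2=0$ and $R_{n+1}=\mathsf H(T_n^2)+\mathsf L(R_n)+\mathsf H(R_n)$. Since $\mathsf L(T_n^2)=T_{n+1}^2$, it amounts to
\begin{equation}\label{rec}
\tilde R_1=T_1^2,\qquad\tilde R_{n+1}=(\mathsf L+\mathsf H)\tilde R_n\quad(n\ge1).
\end{equation}

\subsection{The two operators as deletion and contraction}

Write $b(G)=P_G'(1)$. We use two facts.
\begin{enumerate}
\item[(G1)] For every edge $e$, one has $b(G)=b(G-e)-b(G/e)$, where the last term is $0$ if $e$ has a parallel edge.
\item[(G2)] If $G$ is the union of two subgraphs which share at most one vertex and each contain an edge, then $b(G)=0$.
\end{enumerate}
The first is the deletion--contraction identity. In the second, $P_G(q)$ equals $P_1(q)P_2(q)$ or $P_1(q)P_2(q)/q$, where $P_1$ and $P_2$ are the chromatic polynomials of the subgraphs, and both vanish at $1$.

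Let $\mathcal G_{n,r}$ be the set of sequences $(e_1,\dots,e_n)$ of two-element subsets of $\{1,\dots,r\}$ whose union is $\{1,\dots,r\}$. These are the graphs with $n$ numbered edges and no isolated vertex.

\begin{proposition}\label{graphs}
For every $n\ge1$,
\[
\tilde R_n=\sum_{r\ge2}\frac2{r!}\sum_{G\in\mathcal G_{n,r}}b(G)\prod_{i=1}^rT_{d_i(G)} .
\]
\end{proposition}

\begin{proof}
Call the right-hand side $S_n$. A single edge has $P_G(q)=q(q-1)$, so $S_1=T_1^2$.

Consider $S_{n+1}$. By (G2), we may restrict the sum to the graphs in which both ends of the last edge $e$ have degree at least $2$. We apply (G1) to $e$ in this restricted sum.

Such a graph on $r$ vertices is an element $G-e$ of $\mathcal G_{n,r}$ together with a pair of vertices $i<j$. Adding $e$ raises their two degrees by one. So the terms $b(G-e)$ sum to $\mathsf L(S_n)$.

For the terms $-b(G/e)$, take $G$ with $r+1$ vertices and no edge parallel to $e$. By symmetry we may assume $e=\{r,r+1\}$, at the cost of a factor $\binom{r+1}2$. Then $G$ is determined by $G'=G/e\in\mathcal G_{n,r}$ and by the set of edges of $G'$ at $r$ that are moved to $r+1$. This set is an arbitrary non-empty proper subset. With $d_i=d_i(G')$, the contribution is
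\[
-\frac2{(r+1)!}\binom{r+1}2\sum_{G'\in\mathcal G_{n,r}}b(G')\sum_{l=1}^{d_r-1}\binom{d_r}lT_{l+1}T_{d_r-l+1}\prod_{i<r}T_{d_i}.
\]
The prefactor equals $\frac2{r!}\cdot(-\frac r2)$. By symmetry, the factor $r$ may be replaced by a sum over the vertex that is split. Summing over $r$ gives $\mathsf H(S_n)$. Thus $S_n$ satisfies \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The tuple $\alpha$ has $r!/\aut(\alpha)$ rearrangements, and a graph with $n$ edges comes from $n!/G!$ sequences. So \eqref{beta} follows from Proposition \ref{graphs}.

Sorting proper colourings by their colour classes gives
\[
P_G(q)=\sum_\pi q(q-1)\cdots(q-|\pi|+1),
\]
where $\pi$ runs over the partitions of the vertices with no edge inside a block. These partitions have at least two blocks, so $b(G)=\sum_\pi(-1)^{|\pi|}(|\pi|-2)!$.

Now fix $\pi$ and put $x_B=\sum_{i\in B}x_i$. Summing over all graphs with no edge inside a block of $\pi$,
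\[
\sum_G\frac1{G!}\prod_ix_i^{d_i(G)}=\exp\Big(\frac12\sum_{B\ne B'}x_Bx_{B'}\Big)=\E\prod_{B\in\pi}e^{x_BN-x_B^2/2}.
\]
The coefficient of $\prod_ix_i^{\alpha_i}$ on the right is $\E\prod_B\He_{\alpha_B}(N)/\prod_i\alpha_i!$. Exchanging the sums over $G$ and $\pi$ in \eqref{beta} gives \eqref{hermite}.
\end{proof}

\subsection{Evaluating the coefficients}

Let $C$ be a non-empty subset of a finite set $V$. A forest \emph{rooted in $C$} is a forest on $V$ in which each tree contains exactly one vertex of $C$, its root. Let $\mathrm{ch}(i)$ be the number of children of $i$. We put $1/j!=0$ for $j<0$.

\begin{lemma}\label{forest}
Let $(\gamma_i)_{i\in V}$ be positive integers, and write $\gamma_C$ and $\gamma_V$ for their sums over $C$ and $V$. Summing over the forests rooted in $C$,
\[
\sum\prod_{i\in V}\frac1{(\gamma_i-\mathrm{ch}(i))!}=\frac{\gamma_C\,(\gamma_V-1)!}{(\gamma_V-|V|+|C|)!\,\prod_i\gamma_i!}.
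\]
\end{lemma}

\begin{proof}
This is clear if $C=V$. Otherwise, Cayley's formula for forests (see \cite{Pit}) states that
\[
\sum\prod_ix_i^{\mathrm{ch}(i)}=\Big(\sum_{i\in C}x_i\Big)\Big(\sum_{i\in V}x_i\Big)^{|V|-|C|-1}.
\]
Replace $x_i$ by $\partial/\partial z_i$, apply both sides to $\prod_iz_i^{\gamma_i}/\gamma_i!$, and set all $z_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
We start with (c), on which (a) and (b) rest.

\medskip
\underline{Part (c)}. Let $G$ have degrees $\alpha$, and let $F$ be obtained by removing the vertex $1$. Then $F$ has $r-1$ vertices and $n-\alpha_1=r-2+g$ edges. Conversely, any such $F$ with $d_i(F)\le\alpha_i$ comes from exactly one $G$, with $m_{1i}=\alpha_i-d_i(F)$. If $F$ is disconnected, then $b(G)=0$ by (G2). This always happens when $g<0$, which proves the first claim of (a).

Assume that $F$ is connected and $\alpha_r\ge g+2$. Let $i\ge2$ be a vertex not adjacent to $1$. Then $d_i(F)\ge g+2$, so $F-i$ has $r-2$ vertices and at most $r-4$ edges, and is disconnected. If we add the edge $\{1,i\}$ to $G$ and contract it, we therefore obtain a graph to which (G2) applies. By (G1), adding this edge does not change $b(G)$.

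Repeating this, we may suppose that $1$ is adjacent to all other vertices. Then $P_G(q)=qP_F(q-1)$, and so $b(G)=P_F'(0)$. Formula \eqref{beta} becomes
\begin{equation}\label{cone}
c_\alpha=\frac{2\,n!}{\aut(\alpha)}\sum_{F\text{ connected}}\frac{P_F'(0)}{F!}\prod_{i=2}^r\frac1{(\alpha_i-d_i(F))!},
\end{equation}
which is (c).

\medskip
\underline{Part (a)}. If $g=0$, then \eqref{cone} applies, $F$ is a tree, and $P_F'(0)=(-1)^r$. Use Lemma \ref{forest} with $V=\{2,\dots,r\}$, $C=\{2\}$, $\gamma_2=\alpha_2$, and $\gamma_i=b_i$ for $i>2$. Then $\gamma_V=n$ and $\gamma_V-|V|+1=\alpha_1$, which gives the formula.

\medskip
\underline{Part (b)}. If $g=1$, then $F$ consists of a cycle on a set $C$ of $l\ge2$ vertices and a forest rooted in $C$. Its chromatic polynomial is
\[
\big((q-1)^l+(-1)^l(q-1)\big)(q-1)^{r-1-l},
\]
so $P_F'(0)=(-1)^r(l-1)$. The cycles on $C$, counted with weight $1/F!$, have total weight $(l-1)!/2$. This includes the double edge, for which $l=2$.

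Use Lemma \ref{forest} with $\gamma_i=b_i-1$ on $C$ and $\gamma_i=b_i$ elsewhere. Since $b_2+\dots+b_r=n$, the sum in \eqref{cone} equals
\[
\frac{(-1)^r}{2\,\alpha_1!\,b_2!\cdots b_r!}\sum_{l=2}^{r-1}(l-1)\,(l-1)!\,(n-l-1)!\sum_{|C|=l}\Big(\sum_{i\in C}b_i-l\Big)\prod_{i\in C}b_i .
\]
The inner sum is $(n-l)e_l-(l+1)e_{l+1}$. In the sum over $l$, the total coefficient of $e_l$ is therefore
\[
(l-2)!\,(n-l)!\,\big((l-1)^2-l(l-2)\big)=(l-2)!\,(n-l)!.
\]

\underline{Part (d)}. Only one graph on three vertices has degrees $\alpha$. Its multiplicities are the numbers $n-\alpha_i\ge1$. Hence $P_G(q)=q(q-1)(q-2)$ and $\beta(G)=1$.

\medskip
\underline{Part (e)}. By Proposition \ref{graphs} and symmetry,
\[
\frac{\partial\tilde R_{n+1}}{\partial T_2}=\sum_r\frac{2\,(n+1)!}{r!}\sum_G\frac{b(G)}{G!}\prod_{i=1}^rT_{d_i(G)},
\]
where $G$ runs over the graphs on $\{1,\dots,r+1\}$ with $n+1$ edges, no isolated vertex, and $d_{r+1}(G)=2$.

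If the two edges at $r+1$ are parallel, then $b(G)=0$ by (G2). Otherwise $G$ comes from a graph $G'$ with $n$ edges by subdividing an edge $\{i,j\}$. Applying (G1) and (G2) to one half of that edge gives $b(G)=-b(G')$. Moreover $1/G!=m_{ij}(G')/G'!$. Summing over $\{i,j\}$ produces the factor $n$, and (e) follows.
\end{proof}

\appendix

\section{Proofs of the lemmas of Subsection \ref{tools}}

For a decomposition $\mu=\sum_i\mu_i$, write $f_i=f_{\mu_i}(s,\cdot)$. By definition,
\begin{equation}\label{chain}
\I_\mu(s)-\sum_i\I_{\mu_i}(s)=\mathcal E(0)-\mathcal E(s),\qquad
\mathcal E(s)=\int_\R\Big[\ell\Big(\sum_if_i\Big)-\sum_i\ell(f_i)\Big]\dd y .
\end{equation}
Note that $\mathcal E(0)$ depends only on the masses $|\mu_i|$.

For a set $S$ of at least two indices, put
\[
\psi_S(u)=\int_0^\infty\prod_{i\in S}(1-e^{-tu_i})\,\frac{\mathrm dt}{t^2}.
\]
From $\ell(u)=\int_0^\infty[e^{-tu}-1+u(1-e^{-t})]\,t^{-2}\dd t$ we obtain
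\begin{equation}\label{psi}
\psi_S(u)=\sum_{A\subset S}(-1)^{|A|}\ell\Big(\sum_{i\in A}u_i\Big),\quad
\ell\Big(\sum_iu_i\Big)-\sum_i\ell(u_i)=\sum_{|S|\ge2}(-1)^{|S|}\psi_S(u).
\end{equation}
The function $\psi_S$ is holomorphic where all $\operatorname{Re}u_i>0$. There $|1-e^{-tu_i}|\le2\min(1,t|u_i|)$, so the Cauchy--Schwarz inequality gives $|\psi_S(u)|\le C|u_iu_j|^{1/2}$ for distinct $i,j\in S$. We apply Cauchy's estimates in the variables $\log u_i$, on polydiscs of radius $1$. For every partial derivative $\partial$ of any order in these variables, and for positive $u_i$, this gives
\begin{equation}\label{cauchy}
|\partial\psi_S(u)|\le C_{\partial,S}\min_{i\ne j\in S}\sqrt{u_iu_j}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{sector}]
Write $\mu=\sum_j q_j\delta_{x_j}$ and $G(s,y)=\sum_jq_je^{-s(y-x_j)^2/2}$. A change of variables gives
\[
\I_\mu(s)=\ell(|\mu|)-\frac{|\mu|}2-\sqrt{\frac s{2\pi}}\int_\R G\log G\dd y .
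\]
Let $r$ be the distance from $y$ to the support. Then $G=e^{-sr^2/2}Z$, where $Z=\sum_jq_je^{-st_j}$, all $t_j\ge0$, and one $t_j$ is $0$.

Suppose that $|\operatorname{Im}s|<\operatorname{Re}s/(2\kappa)$; this region contains the sector. The terms of $Z$ with $t_j\operatorname{Re}s\le2\kappa$ have argument in $[-1,1]$. The others have total modulus at most $e^{-2\kappa}$. Hence $\operatorname{Re}Z\ge e^{-\kappa}/2$ and $|Z|\le1$.

So $\log G=-sr^2/2+\log Z$ is holomorphic in $s$, and
\[
|G\log G|\le\sum_jq_j\,e^{-(y-x_j)^2\operatorname{Re}s/2}\big(\kappa+3+|s|(y-x_j)^2\big).
\]
Integrating in $y$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{glue}]
If $d^2s\le1$, Taylor's formula for $\varphi$ gives
\[
|f_{\mu_i}-f_{\nu_i}|(s,y)\le C_p(d^2s)^{8p}e^{-y^2/4}.
\]
Then \eqref{holder} proves (a). For $s\le1/(d\Lambda)$, part (b) follows by applying (a) to $(\mu,\nu)$ and to each pair.

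For $s\ge1/(d\Lambda)$, we use \eqref{chain} for the translated measures. The terms $\mathcal E(0)$ of $\mu$ and $\nu$ agree. Since $\log(1+x)\le\sqrt x$, the integrand of $\mathcal E(s)$ lies between $0$ and $\sum_{i\ne j}\sqrt{f_if_j}$. Two translated supports are separated by a gap of length at least $\Lambda$. Splitting the integral at the point corresponding to the middle of the gap, and using the Cauchy--Schwarz inequality on each side,
\[
\int\sqrt{f_if_j}\dd y\le2\sqrt{|\mu_i||\mu_j|}\,e^{-s\Lambda^2/16}.
\]
Thus $0\le\mathcal E(s)\le2m\,e^{-\Lambda/(16d)}$ for both $\mu$ and $\nu$, which proves (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{wave}]
For $v\in\R^2$ and $\tau\in\R$, let $|v|=|v_1|+|v_2|$ and
\[
u=\big(\varphi(y),\,e^{v_1}\varphi(y-\tau),\,e^{v_2}\varphi(y+\tau)\big),\qquad
\Psi_v(\tau)=\int_\R\psi_{\{0,1,2\}}(u)\dd y .
\]
This is an even function of $\tau$. By \eqref{psi},
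\begin{equation}\label{alt}
\Psi_v(0)-\Psi_v(\sqrt s)=\sum_{\emptyset\ne A\subset\{0,1,2\}}(-1)^{|A|}\I_{\mu_A}(s),
\end{equation}
where $\mu_A$ is the sum of the corresponding terms of $\delta_0+e^{v_1}\delta_1+e^{v_2}\delta_{-1}$.

For $0<\operatorname{Re}c<1$ one has $\int_0^\infty(1-e^{-tx})t^{-c-1}\dd t=-\Gamma(-c)x^c$. We use this with $c=a$ to integrate in $v_1$ and $v_2$, and then with $c=1-2a$ for the integral defining $\psi$. All the integrals converge absolutely. Since $\varphi(y-\tau)\varphi(y+\tau)=e^{-\tau^2}\varphi(y)^2$, we get
\begin{equation}\label{exact}
\int_{\R^2}\Psi_v(\tau)\,e^{-a(v_1+v_2)}\dd v=\gamma\,e^{-a\tau^2},\qquad\gamma=-\Gamma(-a)^2\,\Gamma(2a-1).
\end{equation}
Stirling's formula gives $|\gamma|\ge e^{-7|\xi|}$ for large $|\xi|$. Define
\[
W(s)=\frac1\gamma\int_{|v|\le200|\xi|}\big(\Psi_v(0)-\Psi_v(\sqrt s)\big)\,e^{-a(v_1+v_2)}\dd v .
\]
Normalising the measures $\mu_A$ in \eqref{alt} puts $W$ in the form $\int\I_B\,\mathfrak m(\mathrm dB)$. The normalised weights are at least $\frac13e^{-|v|}$, and $|\mu_A|\,e^{-(v_1+v_2)/3}\le3e^{2|v|/3}$. This gives the stated properties of $\mathfrak m$.

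It remains to bound the part of \eqref{exact} with $|v|>200|\xi|$. For $i=1,2$, let $\theta_i=\frac14$ if $v_i\ge0$ and $\theta_i=\frac5{12}$ otherwise. Let $\theta_0=1-\theta_1-\theta_2$. All three numbers lie in $[0,\frac12]$, so $\prod_iu_i^{\theta_i}$ is a weighted geometric mean of the three numbers $\sqrt{u_iu_j}$. By \eqref{cauchy} and the chain rule,
\[
|\Psi_v^{(k)}(\tau)|\le C_k\int_\R(1+|y|+|\tau|)^k\prod_iu_i^{\theta_i}\dd y\le C_k\,e^{(v_1+v_2)/3-|v|/12}\,e^{-\tau^2/5}.
\]
Since $\Psi_v$ is even, the derivatives of $s\mapsto\Psi_v(\sqrt s)$ satisfy bounds of the same form. Near $0$ this follows by repeated use of $\Psi'(\tau)/\tau=\int_0^1\Psi''(t\tau)\dd t$. Therefore, for $k\ge1$,
\[
|E^{(k)}(s)|\le C_k\,e^{7|\xi|-s/5}\int_{|v|>200|\xi|}e^{-|v|/12}\dd v\le C_k\,e^{-9|\xi|-s/5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{halo}]
Put $\theta=d/\Lambda$ and $\tau=\Lambda\sqrt s$. Decompose $\lambda_{B,d}$ into $\frac12B^d$ and its $32p$ other atoms. By \eqref{chain},
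\[
2\I_{\lambda_{B,d}}(s)-\I_B(d^2s)=2\mathcal E(0)-2\mathcal E(s).
\]
This is an even function of $\theta$, because $\lambda_{B,-d}$ is the mirror image of $\lambda_{B,d}$. At $\theta=0$ it equals $2\I_{\lambda_0}(s)$. By Taylor's formula, it suffices to bound $\partial_\theta^k\mathcal E(s)$ for $k\le2p$, uniformly in $B$, $\tau\ge0$ and $|\theta|\le\theta_p$.

The weights on $\Lambda\mathcal N$ are polynomials in $\theta$ with bounded coefficients, and they are bounded below. The remaining component has $f_i=\frac12\int\varphi(y-\tau\theta x)\,B(\mathrm dx)$. In both cases,
\[
|\partial_\theta^k\log f_i|\le C_p(1+\tau+|y|)^{2k}\qquad(1\le k\le2p).
\]
By \eqref{psi} and \eqref{cauchy},
\[
|\partial_\theta^k\mathcal E(s)|\le C_p\sum_{i\ne j}\int_\R(1+\tau+|y|)^{2k}\sqrt{f_if_j}\dd y .
\]
All atoms lie in $[-16p\Lambda,16p\Lambda]$, and atoms of different components are at least $\Lambda/2$ apart. The right-hand side is therefore at most $C_p(1+\tau)^{2k}e^{-\tau^2/32}$, which is bounded.
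\end{proof}

\end{document}
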